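\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathsf E}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\step}[1]{\par\medskip #1.\ }
\newcommand{\head}[1]{\par\bigskip\textbf{#1}\ }

\begin{document}

\title{\bf Uniqueness of Belief Propagation\\ for Three and Four Communities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
The uniqueness conjecture for belief propagation asserts that, when
there are at most four communities, the algorithm reaches the same
limit from every informative symmetric start. It arises both in (i)
the Gaussian model, where belief propagation reduces to a scalar
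recursion, and (ii) the sparse stochastic block model, where it is a
recursion on probability measures. The case of two communities is
known. We prove the conjecture for three and four communities at every
signal-to-noise ratio, in (i) without restriction and in (ii) when the
average degree exceeds an absolute constant. (For four communities some
condition on the degree is necessary.) In (i) we show that the overlap
is a concave function of the signal-to-noise ratio, using one
integration by parts and an explicit polynomial identity. In (ii) we
compare the two recursions with an error that remains smaller than this
concavity even at the Kesten--Stigum threshold. It follows that belief
propagation recovers the largest possible fraction of labels in these
block models once any positive fraction of labels is revealed.
\end{quote}

\section{Introduction}

Decelle, Krzakala, Moore and Zdeborov\'a \cite{DKMZ} predicted that
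belief propagation is an optimal method for recovering a small number
$q$ of communities in the symmetric stochastic block model. The
mathematical core of the prediction is a uniqueness conjecture: the
belief propagation recursion should reach the same fixed point from a
weakly informative start as from the true labels. The first start
describes what the algorithm achieves, and the second bounds what any
estimator can achieve. We prove this conjecture for $q=3$ and $q=4$,
both (i) in the Gaussian model that describes the limit of large
degrees and (ii) in the sparse model with a sufficiently large fixed
degree. In each case the signal-to-noise ratio is arbitrary.

The Gaussian model is set out in Section 2. Lesieur, Krzakala and
Zdeborov\'a \cite{LKZ} found numerically that its recursion has no
first order transition for $q\le4$. For $q=2$ this follows from the
concavity of the overlap function, proved by Deshpande, Abbe and
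Montanari \cite{DAM} (see \cite{YWF} for the related model of phase
synchronisation). Sly \cite{Sl} for $q=3$, and Mossel, Sly and Sohn
\cite{MSS} for $q=4$, used rigorous numerical integration to show that
the overlap function lies below its tangent at the origin. That
inequality excludes informative fixed points below the Kesten--Stigum
threshold, but it does not limit their number above it. In Section 3
(Theorem 2) we prove concavity for $q=3$ and $q=4$. The proof can be
checked by hand.

The sparse model, with average degree $d$ and edge correlation
$\lambda$, is set out in Section 4. For $q=2$, uniqueness was proved by
Mossel, Neeman and Sly \cite{MNS} when $d\lambda^2$ is large, extended
in \cite{ACGP}, and established in full by Yu and Polyanskiy \cite{YP}.
For $q\ge3$, following Chin and Sly \cite{CS}, Gu and Polyanskiy
\cite{GP} proved it when $d\lambda^2<q^{-2}$ or
$d\lambda^2>1+C_0\max\{\lambda,1/q\}\log q$. When no labels are
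revealed and $d\lambda^2\le1$, informative fixed points were excluded
for $q=3,4$ and large $d$ in \cite{Sl,MSS}, and for $q=3$ and all $d$
in the recent preprint \cite{OA}. These results leave open an interval
of values of $d\lambda^2$ starting at the threshold $1$, and, when
labels are revealed, an interval on both sides of it. In Section 5
(Theorem 5) we close these gaps for $d\ge d_0$, where $d_0$ depends
neither on $\lambda$ nor on the fraction of revealed labels. Comparison
with the Gaussian recursion is the strategy of \cite{Sl,MSS}.
Uniqueness calls for a comparison of increments, and near the threshold
the available margin for $q=4$ is only quadratic in the overlap. We
obtain an error of this same order multiplied by $|\lambda|$.

As a consequence, belief propagation attains the optimal accuracy in
the block model with three or four communities, degree $d\ge d_0$, and
an arbitrarily small positive fraction of revealed labels (Corollary
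6). Remark 7 explains why the restriction to $q\le4$ is necessary and
what remains open.

\section{Gaussian model: Problem formulation}

This section introduces the overlap function and the scalar recursion
that it generates.

\step{1} Let $\Delta$ be the simplex of probability vectors in $\R^q$,
with vertices $e_1,\dots,e_q$ and centre $u=\one/q$, where
$\one=(1,\dots,1)$. Let $\theta$ be uniform on $\{1,\dots,q\}$ and let
$B$ be an independent standard Brownian motion in $\R^q$. We observe
$Y_s=se_\theta+B_s$, where $s\ge0$ plays the role of a signal-to-noise
ratio. For $s>0$ the density of $Y_s$ is
\begin{equation}\label{dens}
q^{-1}e^{-s/2}\,Z(y)\,\varphi_s(y),\qquad Z(y)=\sum_{a=1}^q e^{y_a},
\end{equation}
where $\varphi_s$ is the density of $B_s$. The posterior law $\Pi_s$ of
$\theta$ has coordinates $\Pi_s^a=e^{Y_s^a}/Z(Y_s)$, and these are
exchangeable.

\step{2} The \emph{overlap function} $m$ is defined by
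\begin{equation}\label{overlap}
m(s)=\E\,r(\Pi_s),\qquad
r(p)=\frac{q|p|^2-1}{q-1}=\frac{|qp-\one|^2}{q(q-1)} .
\end{equation}
Thus $0\le r\le1$ on $\Delta$, with $r=0$ only at $u$ and $r=1$ at the
vertices. Given $\tau\ge0$ and $\eps\in[0,1]$, the \emph{state
evolution} recursion is
\begin{equation}\label{G}
x_{k+1}=G(x_k),\qquad G(x)=\eps+(1-\eps)\,m(q\tau x).
\end{equation}
It describes belief propagation in the limit of large degrees, with
signal-to-noise ratio $\tau$ and a fraction $\eps$ of revealed labels
(cf.\ \cite{LKZ,Sl}).

\step{3} Extend $f\in C(\Delta)$ to $[0,\infty)^q$ by
$\hat f(tp)=tf(p)$ for $t\ge0$ and $p\in\Delta$. Write $z\circ z'$ for
the coordinatewise product of vectors, and set
\begin{equation}\label{Q}
Q_sf(p)=\E\,\hat f\big(p\circ(e^{B_s^a-s/2})_{a\le q}\big).
\end{equation}
By \eqref{dens} we have $Q_sf(u)=\E f(\Pi_s)$. For $f$ of class $C^2$,
It\^o's formula gives $\frac{d}{ds}Q_sf=Q_sLf$, where
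\begin{equation}\label{L}
Lf(p)=\frac12\sum_a p_a^2\,\partial_a^2\hat f(p)
=\frac12\sum_{a,b}p_ap_b\big(\delta_{ab}-p_a-p_b+|p|^2\big)
\partial_a\partial_bf(p).
\end{equation}
The second equality holds because
$\partial_a^2\hat f(p)=\nabla^2f(p)[e_a-p,e_a-p]$. Put
$h=L|p|^2=\sum_ap_a^2|e_a-p|^2$. Then
\begin{equation}\label{der}
m'(s)=\frac q{q-1}\,\E\,h(\Pi_s),\qquad
m''(s)=\frac q{q-1}\,\E\,Lh(\Pi_s).
\end{equation}
These are instances of the known formulas for derivatives of the
minimum mean square error (see \cite{GWSV} for the scalar case). In
particular $m$ is increasing, with $m(0)=0$ and $m'(0)=1/q$.

\section{Gaussian model: Proof of the uniqueness conjecture}

We first reduce the conjecture to concavity of $m$, and then determine
the sign of $m''$.

\head{Remark 1 (The uniqueness conjecture).} The numerical findings of
\cite{LKZ}, with revealed labels allowed, correspond to the following
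statement for $q=3,4$:
\begin{equation}\label{conjG}
\textit{the limit of the recursion \eqref{G} does not depend on }
x_0\in(0,1].
\end{equation}
This is trivial for $\tau=0$. For $\tau>0$ it follows from strict
concavity of $m$. Indeed, $G$ is then nondecreasing, $G(1)\le1$, and
$G(x)/x$ is strictly decreasing. Hence there is at most one fixed point
in $(0,1]$. The recursion converges to it if it exists, and to zero
otherwise.

The polynomial $Lh$ takes both signs on $\Delta$, so concavity cannot
be read off from \eqref{der}. We will use the fact that $\varphi_s$
decreases away from the hyperplane $y_1=y_2$ to compensate for the
region where the sign is unfavourable.

\head{Theorem 2.} \emph{Let $q\in\{3,4\}$. For every $s_0>0$ there is
$c>0$ such that}
\begin{equation}\label{conc}
m''(s)\le-c\,s\qquad(0\le s\le s_0).
\end{equation}
\emph{In particular, $m$ is strictly concave on $[0,\infty)$ and
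\eqref{conjG} holds.}

\head{Proof.} Let $S_k=\sum_ap_a^k$. Write $\Sym P$ for the average of
a polynomial $P$ over all permutations of $p_1,\dots,p_q$. Brackets
denote averaged monomials, so that $[42]=\Sym(p_1^4p_2^2)$,
$[321]=\Sym(p_1^3p_2^2p_3)$, and so on. By exchangeability, $P(\Pi_s)$
and $(\Sym P)(\Pi_s)$ have the same expectation.

\step{1} \emph{The polynomial $Lh$.} From \eqref{L} we obtain
\begin{align*}
LS_2&=h=S_2-2S_3+S_2^2,\\
LS_3&=3(S_3-2S_4+S_2S_3),\\
L(S_2^2)&=2S_2h+4(S_4-2S_2S_3+S_2^3).
\end{align*}
Combining these, and using $S_1=1$ to make the result homogeneous,
gives
\begin{equation}\label{Lh}
Lh=S_2S_1^4-8S_3S_1^3+3S_2^2S_1^2+16S_4S_1^2-18S_2S_3S_1+6S_2^3 .
\end{equation}
The next table lists the coefficient of a single monomial of each type
in at most four variables.
\[
\begin{array}{c|rrrrrrrrr}
 &6&51&42&411&33&321&222&3111&2211\\ \hline
S_2S_1^4 &1&4&7&12&8&16&18&24&24\\
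S_3S_1^3 &1&3&3&6&2&3&0&6&0\\
S_2^2S_1^2&1&2&3&2&4&4&6&0&4\\
S_4S_1^2 &1&2&1&2&0&0&0&0&0\\
S_2S_3S_1&1&1&1&0&2&1&0&0&0\\
S_2^3 &1&0&3&0&0&0&6&0&0\\ \hline
Lh &0&0&8&2&-32&-14&72&-24&36
\end{array}
\]
Multiplying by the number of monomials of each type, we find for $q=3$
that
\begin{equation}\label{Lh3}
-Lh=-48[42]-6[411]+96[33]+84[321]-72[222],
\end{equation}
and for $q=4$ that
\begin{equation}\label{Lh4}
\begin{split}
-Lh={}&-96[42]-24[411]+192[33]+336[321]\\
&-288[222]+96[3111]-216[2211].
\end{split}
\end{equation}

\step{2} \emph{Integration by parts.} Let $w(p)=(p_1p_2-p_3p_4)^2$,
with the convention $p_4=0$ when $q=3$. For $p_a=e^{y_a}/Z(y)$, the
function $Z^4w$ is annihilated by $\partial_{y_1}-\partial_{y_2}$.
Therefore
\[
(\partial_{y_1}-\partial_{y_2})\big(Z\,(p_1-p_2)\,w\big)
=Z\,w\,\big(p_1+p_2-4(p_1-p_2)^2\big).
\]
Set $K=\Sym\big(w\,(p_1+p_2-4(p_1-p_2)^2)\big)$. Integrating the last
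identity against $\varphi_s$ and using \eqref{dens}, we get
\begin{equation}\label{ibp}
\E\,K(\Pi_s)=\frac1s\,\E\big[(Y_s^1-Y_s^2)(\Pi_s^1-\Pi_s^2)\,
w(\Pi_s)\big]\ge0\qquad(s>0),
\end{equation}
because $Y_s^1-Y_s^2$ and $\Pi_s^1-\Pi_s^2$ have the same sign. On
$\Delta$ we have
\[
p_1+p_2-4(p_1-p_2)^2=-3(p_1^2+p_2^2)+10p_1p_2+(p_1+p_2)(p_3+p_4).
\]
Multiplying by $w$ and averaging gives
\begin{align}
K&=-6[42]+10[33]+2[321] &&(q=3),\label{K3}\\
K&=-6[42]+10[33]+8[321]-6[222]+12[3111]-18[2211] &&(q=4).\label{K4}
\end{align}

\step{3} \emph{The remainder is nonnegative.} By Muirhead's inequality
\cite[Section 2.18]{HLP}, the differences $[42]-[411]$, $[33]-[222]$
and $[321]-[222]$ are nonnegative on $\Delta$. The last of them equals
\begin{equation}\label{strict}
[321]-[222]=\tfrac12\Sym\big(p_1p_2p_3^2(p_1-p_2)^2\big).
\end{equation}
For $q=3$, comparison of \eqref{Lh3} with \eqref{K3} yields
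\begin{equation}\label{cert3}
-Lh=9K+6\big([42]-[411]\big)+6\big([33]-[222]\big)
+66\big([321]-[222]\big).
\end{equation}
For $q=4$ we use two further polynomials that are nonnegative on
$\Delta$:
\begin{align*}
U&=\tfrac14\Sym\big(p_1p_2(p_1-p_2)^2(p_3-p_4)^2\big)\\
 &=[321]-[222]-[3111]+[2211],\\
V&=\tfrac16\Sym\big((p_1-p_2)^2(p_1-p_3)^2(p_2-p_3)^2\big)\\
 &=[42]-[411]-[33]+2[321]-[222].
\end{align*}
Comparison of \eqref{Lh4} with \eqref{K4} yields
\begin{equation}\label{cert4}
-Lh=20K+144U+8V+16\big([42]-[411]\big)+16\big([321]-[222]\big).
\end{equation}

\step{4} \emph{Conclusion.} Take expectations in \eqref{cert3} or
\eqref{cert4}. By \eqref{der}, \eqref{ibp} and \eqref{strict}, in both
cases
\begin{equation}\label{lower}
-\frac{m''(s)}s\ge\frac8s\,
\E\big[\Pi_s^1\Pi_s^2(\Pi_s^3)^2(\Pi_s^1-\Pi_s^2)^2\big]\qquad(s>0).
\end{equation}
The right-hand side is continuous and strictly positive. To examine it
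as $s\downarrow0$, realise $Y_s$ as $se_\theta+\sqrt s\,B_1$. Then
$\Pi_s\to u$ and $(\Pi_s^1-\Pi_s^2)/\sqrt s\to(B_1^1-B_1^2)/q$ almost
surely, so its lower limit is positive by Fatou's lemma. This proves
\eqref{conc} for $s>0$, and the case $s=0$ follows by continuity.
\hfill$\square$

\head{Remark 3.} Evaluating \eqref{Lh} at $u$ gives $m''(0)=(q-4)/q^2$,
in agreement with \cite{Sl,LKZ}. Together with \cite{DAM}, Theorem 2
therefore shows that $m$ is concave if and only if $q\le4$. Since
$m''(0)=0$ for $q=4$, the factor $s$ in \eqref{conc} cannot be dropped.

\section{Sparse model: Problem formulation}

We now pass to a fixed degree, where the state of the recursion is a
probability measure.

\step{1} Fix $d>0$, $\lambda\in[-1/(q-1),1]$ and $\eps\in[0,1]$, and
put
\begin{equation}\label{par}
P(a,b)=\lambda\,\delta_{ab}+\frac{1-\lambda}q,\qquad \tau=d\lambda^2 .
\end{equation}
In the \emph{stochastic block model}, $n$ vertices receive independent
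uniform labels $\sigma_v\in\{1,\dots,q\}$. Given the labels, each pair
$v,v'$ is joined independently with probability
$qd\,P(\sigma_v,\sigma_{v'})/n$. Each label is revealed independently
with probability $\eps$. The task is to estimate the labels from the
graph and the revealed labels, the parameters being known.

\step{2} In the associated \emph{tree model}, every vertex has a
Poisson$(d)$ number of children. The root label is uniform, labels pass
to children independently according to $P$, and each label is revealed
with probability $\eps$. For fixed $k$, the labelled neighbourhood of
radius $k$ of a vertex in the block model converges in total variation
to this tree cut at depth $k$. This is the standard local coupling
(see, for example, \cite{MSS}).

\step{3} Let $\cM$ be the set of probability measures on $\Delta$ that
are invariant under permutations of the coordinates. It is compact and
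metrisable in the weak topology, and all its elements have barycentre
$u$. We write $\mu(f)=\int f\,d\mu$. An element $\mu\in\cM$ represents
a symmetric noisy observation of a label: if the label is $a$, we
observe a point of $\Delta$ with law $qp_a\,\mu(dp)$. Under the uniform
prior this point has law $\mu$ and is itself the posterior. These are
the symmetric (FMS) channels of \cite{GP}. The point mass $\delta_u$
carries no information, while the uniform law $\mu^\bullet$ on the
vertices of $\Delta$ discloses the label.

\step{4} Suppose that each child of the root is observed through $\mu$.
If the root label is $a$, each observation has law $\ell_a(p)\mu(dp)$,
where $\ell(p)=\one+\lambda(qp-\one)$. By Bayes' formula the posterior
of the root has the law $T\mu$ given by
\begin{equation}\label{T}
T\mu(f)=\E\,\hat f\big(u\circ\ell(\xi_1)\circ\dots\circ\ell(\xi_D)\big),
\end{equation}
where $D$ is Poisson$(d)$, the $\xi_j$ have law $\mu$, and all are
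independent. Allowing the root label to be revealed leads to the
\emph{belief propagation operator}
\begin{equation}\label{Te}
T_\eps\mu=\eps\,\mu^\bullet+(1-\eps)\,T\mu .
\end{equation}
It maps $\cM$ continuously into itself, as one sees by conditioning on
$D$ in \eqref{T}. The measure $T_\eps^k\mu$ is the law of the root
posterior when we are given the tree, the revealed labels at depths
less than $k$, and observations through $\mu$ at depth $k$.

\section{Sparse model: Proof of the uniqueness conjecture}

Here we transfer Theorem 2 from the scalar map $G$ to the operator
$T_\eps$.

\head{Remark 4 (The uniqueness conjecture).} The property that
underlies the prediction of \cite{DKMZ} (see \cite{MNS,ACGP,GP}) is the
following:
\begin{equation}\label{conjT}
\textit{there is }\mu_*\in\cM\textit{ such that }
T_\eps^k\mu\to\mu_*\textit{ for every }\mu\in\cM\setminus\{\delta_u\}.
\end{equation}
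It implies that $T_\eps$ has at most one fixed point other than
$\delta_u$. For $\eps>0$ we have $T_\eps\delta_u\ne\delta_u$, so the
convergence extends to $\mu=\delta_u$. In that case the property is
known as \emph{boundary irrelevance}.

For large $\tau$ we rely on \cite[Theorem 1]{GP}, which provides an
absolute constant $C_0$ such that the following hold whenever
$\tau>1+C_0\max\{\lambda,1/q\}\log q$.
\begin{itemize}
\item[(a)] For every $\mu\in\cM\setminus\{\delta_u\}$, the sequences
$T^k\mu$ and $T^k\mu^\bullet$ converge to the same limit.
\item[(b)] If $\eps>0$, the mutual information between the root label
and the labels at depth $k$, conditional on the tree and the revealed
labels up to depth $k$, tends to zero.
\end{itemize}
Our work concerns the remaining values of $\tau$, which include the
threshold $\tau=1$.

\head{Theorem 5.} \emph{There is an absolute constant $d_0$ such that
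\eqref{conjT} holds for $q\in\{3,4\}$, all $d\ge d_0$, all
$\lambda\in[-1/(q-1),1]$ and all $\eps\in[0,1]$. The limit $\mu_*$
equals $\delta_u$ if and only if $\eps=0$ and $d\lambda^2\le1$.}

\head{Proof.} Set $\tau_0=1+C_0\log4$.

\medskip
\emph{Part I: $\tau\le\tau_0$.} Here $|\lambda|\le(\tau_0/d_0)^{1/2}$.
We denote by $C$ constants that depend only on $q$ and $\tau_0$.
Finitely many times we will require $|\lambda|$ to be small in terms of
such constants, and these requirements determine $d_0$. The first is
$q|\lambda|\le1/2$.

\step{1} \emph{Test functions.} Let $\cS$ be the space of symmetric
$C^4$ functions on $\Delta$, and let $\|f\|$ be the largest supremum
norm of the derivatives of $f$ of orders $0$ to $4$. Let $\cS_0$
consist of those $f\in\cS$ whose derivatives of orders $0,1,2$ vanish
at $u$. For a finite signed measure $\nu$ on $\Delta$ put
\begin{equation}\label{N}
N(\nu)=\sup\{\,|\nu(f)|:f\in\cS_0,\ \|f\|\le1\,\}.
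\end{equation}
On $H=\{y\in\R^q:\sum_ay_a=0\}$ the only symmetric linear form is zero,
and the only symmetric quadratic forms are the multiples of $|y|^2$.
Hence
\begin{equation}\label{span}
\cS=\operatorname{span}\{1,r\}+\cS_0 .
\end{equation}
If $f\in\cS_0$, then $f$ and $Lf$ are symmetric $C^2$ functions that
vanish at $u$. Their gradients vanish there by symmetry, so
\begin{equation}\label{small}
|f|+|Lf|\le C\|f\|\,r\qquad(f\in\cS_0).
\end{equation}
In particular $N(\mu)\le C\mu(r)$ for $\mu\in\cM$.

\step{2} \emph{The effect of one child.} For $|y|\le1/2$ let
$J_yf(p)=\hat f(p\circ(\one+y))$. Fix $\rho\in\cM$ and $f\in\cS$, and
define a function $R=R_{\rho,f}$ on $\Delta$ by
\begin{equation}\label{R}
d\,\big(\rho(J_{\lambda(qp-\one)}f)-\rho(f)\big)
=q\tau\,\rho(Lf)\,r(p)+R(p).
\end{equation}
We claim that
\begin{equation}\label{Rb}
R_{\rho,f}\in\cS_0,\qquad \|R_{\rho,f}\|\le C|\lambda|\,\|f\|,\qquad
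\|R_{\rho,r}\|\le C|\lambda|\,\rho(r).
\end{equation}

To see this, consider the symmetric function $F(y)=\rho(J_yf)$. Its
derivatives up to order four are bounded by $C\|f\|$, since the
coordinates of $p\circ(\one+y)$ sum to a number in $[1/2,3/2]$. By
\eqref{L} its Laplacian at zero is $2\rho(Lf)$. By homogeneity of
$\hat f$, its second derivative at zero in the direction $\one$
vanishes. The Taylor polynomial of degree two of $F$ on $H$ is
therefore
\[
\rho(f)+\rho(Lf)\,|y|^2/(q-1).
\]
Substituting $y=\lambda(qp-\one)$ and recalling \eqref{overlap} shows
that $R\in\cS_0$. For $j=3,4$ we have
$\nabla^jR(p)=d(q\lambda)^j\nabla^jF(y)$, with derivatives taken along
$H$. The lower derivatives of $R$ are obtained by integration from $u$.
Since $d|\lambda|^3\le\tau_0|\lambda|$, it follows that
\begin{equation}\label{RF}
\|R\|\le C|\lambda|\max_{j=3,4}\ \sup_{y\in H,\,|y|\le1/2}|\nabla^jF(y)|.
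\end{equation}
This gives the first bound in \eqref{Rb}.

For the second bound, note that $J_yr(u)=|y|^2/(q(q-1))$ is exactly
quadratic on $H$. Thus for $j=3,4$ the smooth function
$p\mapsto\nabla_y^jJ_yr(p)$ vanishes at $u$. Its linear Taylor term at
$u$ integrates to zero, because $\rho$ has barycentre $u$. Hence
$|\nabla^jF|\le C\rho(r)$ when $f=r$, and \eqref{RF} completes the
proof of \eqref{Rb}.

\step{3} \emph{Interpolation.} We use a continuous form of Lindeberg's
replacement method. For a finite symmetric measure $\kappa$ on
$\Delta$, define a bounded operator on $C(\Delta)$ by
\[
A_\kappa f=d\int\big(J_{\lambda(qp-\one)}f-f\big)\,\kappa(dp).
\]
For $\kappa\ge0$ and $s\ge0$ set
$\rho_{\kappa,s}(f)=(e^{A_\kappa}Q_sf)(u)$. The operator $e^{A_\kappa}$
is positive and $A_\kappa1=0$, so $\rho_{\kappa,s}\in\cM$. Expanding
the exponential shows that $\rho_{\mu,0}=T\mu$ for $\mu\in\cM$, while
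$\rho_{0,s}$ is the law of $\Pi_s$.

The operators $J_y$ and $Q_s$ all commute, since they act by
coordinatewise multiplication of the argument of $\hat f$. Let
$(\kappa_t,s_t)_{0\le t\le1}$ be an affine path with
$\kappa_t\ge0$, $s_t\ge0$ and velocity $(\dot\kappa,\dot s)$, and write
$\rho_t=\rho_{\kappa_t,s_t}$. For $f\in\cS$ the derivative of
$\rho_t(f)$ is then $\rho_t(A_{\dot\kappa}f+\dot sLf)$. By \eqref{R}
this reads
\begin{equation}\label{interp}
\frac{d}{dt}\rho_t(f)
=\big(\dot s+q\tau\dot\kappa(r)\big)\rho_t(Lf)+\dot\kappa(R_{\rho_t,f}).
\end{equation}
Applying this to $f=r$ along the path $(t\kappa,ts)$, and using
\eqref{small} and \eqref{Rb}, gives
\begin{equation}\label{apriori}
\rho_{\kappa,s}(r)\le C\big(\kappa(r)+s\big).
\end{equation}

\step{4} \emph{Comparison with the Gaussian model.} Let
$\mu,\mu'\in\cM$, and put $x=\mu(r)$, $x'=\mu'(r)$ and
$X=\max\{x,x'\}$. Along the path $(t\mu,(1-t)q\tau x)$ the first term
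in \eqref{interp} vanishes, and $\rho_t(r)\le Cx$ by \eqref{apriori}.
Taking $f=r$ and $f=Lr$, we obtain from \eqref{Rb} that
\begin{align}
|T\mu(r)-m(q\tau x)|&\le C|\lambda|\,x\,N(\mu),\label{E1}\\
|T\mu(Lr)-m'(q\tau x)|&\le C|\lambda|\,N(\mu).\label{E2}
\end{align}

Next take the path $(\mu_t,0)$ with $\mu_t=t\mu+(1-t)\mu'$. Here
$\rho_t=T\mu_t$ and $\rho_t(r)\le CX$. For $f\in\cS_0$ we bound the
first term in \eqref{interp} by \eqref{small} and the second by
\eqref{Rb}. This yields
\begin{equation}\label{E3}
N(T\mu-T\mu')\le CX|x-x'|+C|\lambda|\,N(\mu-\mu').
\end{equation}
For $f=r$ the first term is $q\tau(x-x')\,T\mu_t(Lr)$. We apply
\eqref{E2} to $\mu_t$ in this term, use the last bound of \eqref{Rb} in
the second term, and integrate over $t$. The result is
\begin{equation}\label{E4}
\begin{split}
&\big|T\mu(r)-T\mu'(r)-m(q\tau x)+m(q\tau x')\big|\\
&\qquad\le C|\lambda|\Big(\big(N(\mu)+N(\mu')\big)|x-x'|
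+X\,N(\mu-\mu')\Big).
\end{split}
\end{equation}

\step{5} \emph{Invariant sets.} Call $\cI\subseteq\cM$ \emph{invariant}
if it is nonempty and compact and $T_\eps\cI=\cI$. For such a set let
$x_0$ and $x_1$ be the minimum and maximum of $\mu(r)$ over $\cI$, and
put
\[
N_1=\sup_{\mu\in\cI}N(\mu),\qquad
N_2=\sup_{\mu,\mu'\in\cI}N(\mu-\mu').
\]
Both numbers are at most $2$. Every element of $\cI$ has a preimage in
$\cI$. Applying \eqref{E3}, first with $\mu'=\delta_u=T\delta_u$ and
then with $\mu'\in\cI$, we therefore get
\[
N_1\le\eps+Cx_1^2+C|\lambda|N_1,\qquad
N_2\le Cx_1(x_1-x_0)+C|\lambda|N_2 .
\]
For small $|\lambda|$ it follows that
\begin{equation}\label{N12}
N_1\le C(\eps+x_1^2),\qquad N_2\le Cx_1(x_1-x_0).
\end{equation}
Insert these bounds into \eqref{E1} and \eqref{E4}. With $G$ as in
\eqref{G} and
\begin{equation}\label{eta}
\eta=C|\lambda|\,(\eps+x_1^2)
\end{equation}
for a suitable $C$, we obtain
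\begin{align}
|T_\eps\mu(r)-G(\mu(r))|&\le\eta\,\mu(r)\qquad(\mu\in\cI),\label{I1}\\
x_1-x_0&\le G(x_1)-G(x_0)+\eta\,(x_1-x_0).\label{I2}
\end{align}
For \eqref{I2} we chose $\mu,\mu'\in\cI$ with $T_\eps\mu(r)=x_1$ and
$T_\eps\mu'(r)=x_0$, and used that $G$ is nondecreasing.

\step{6} \emph{Use of concavity.} Take $c$ from Theorem 2 with
$s_0=q\tau_0$. Then $m(s)+cs^3/6$ is concave on $[0,q\tau_0]$, vanishes
at zero, and has slope $1/q$ there. In particular $G'\le\tau$. Put
$\gamma=\min\{1/2,\,c(q/2)^3/6\}$. We prove two claims for small
$|\lambda|$.

\medskip
\emph{Claim A. An invariant set that does not contain $\delta_u$ is a
single point.}

For such a set $x_0>0$. Suppose that $x_1>x_0$. If $\tau\le1/2$, then
\eqref{I2} gives $1\le1/2+\eta$, which is false for small $|\lambda|$.
Let $\tau>1/2$. By concavity, $G(x)\ge m(q\tau x)\ge x\,m(q/2)$ on
$[0,1]$. Choose $\mu\in\cI$ with $T_\eps\mu(r)=x_0$. Then \eqref{I1}
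gives
\[
x_0\ge(1-C\eta)\,G(\mu(r))\ge(1-C\eta)\,G(x_0).
\]
Together with \eqref{I2} this shows that
\begin{equation}\label{gapup}
\frac{G(x_0)}{x_0}-\frac{G(x_1)-G(x_0)}{x_1-x_0}
\le C|\lambda|\,(\eps+x_1^2).
\end{equation}
On the other hand, concavity of $m(s)+cs^3/6$ shows that the left-hand
side of \eqref{gapup} is at least
\begin{equation}\label{gaplow}
\begin{split}
\frac\eps{x_0}+(1-\eps)\frac{c(q\tau)^3}6
\Big(\frac{x_1^3-x_0^3}{x_1-x_0}-x_0^2\Big)
&\ge\eps+(1-\eps)\gamma x_1^2\\
&\ge\gamma\,(\eps+x_1^2).
\end{split}
\end{equation}
The bounds \eqref{gapup} and \eqref{gaplow} are incompatible once
$C|\lambda|<\gamma$. Hence $x_1=x_0$, and \eqref{N12} gives $N_2=0$. By
\eqref{span}, any two elements of $\cI$ agree on $\cS$. Being symmetric
measures, they are equal.

\medskip
\emph{Claim B. If $\eps=0$ and $\tau\le1$, the only invariant set is
$\{\delta_u\}$.}

Suppose that $x_1>0$. Applying \eqref{I1} to $\mu\in\cI$ with
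$T\mu(r)=x_1$ gives $x_1\le G(x_1)+\eta x_1$. Since
$m(s)\le s/q-cs^3/6$, we get
\[
1\le\tau-\frac{c(q\tau)^3}6\,x_1^2+C|\lambda|\,x_1^2 .
\]
The right-hand side is at most $1/2+C|\lambda|$ if $\tau\le1/2$, and at
most $1-(\gamma-C|\lambda|)x_1^2$ otherwise. Both are less than $1$ for
small $|\lambda|$, a contradiction.

\step{7} \emph{Convergence.} Since $T_\eps$ is a continuous map of a
compact metrisable space, the set of limit points of any orbit
$(T_\eps^k\mu)_{k\ge0}$ is invariant. If $\eps=0$ and $\tau\le1$, Claim
B shows that every orbit converges to $\delta_u$.

In the other cases, $\delta_u$ is not a limit point of the orbit of any
$\mu\ne\delta_u$. For $\eps>0$ this holds because
$T_\eps^k\mu(r)\ge\eps$ for $k\ge1$. For $\eps=0$ and $\tau>1$,
\eqref{E1} and \eqref{small} give
\[
T\nu(r)\ge m(q\tau x)-C|\lambda|x^2\qquad(\nu\in\cM,\ x=\nu(r)).
\]
The right-hand side has slope $\tau>1$ at zero, so it is at least $x$
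on some interval $[0,\alpha]$ with $\alpha>0$. For small $|\lambda|$ it
is also at least $x\,m(q)/2$ on $[0,1]$. By induction,
$T^k\mu(r)\ge\min\{\mu(r),\alpha\,m(q)/2\}>0$ for all $k$. (The number
$\alpha$ may depend on $\tau$, which has no effect on $d_0$.)

Now take any two starting measures other than $\delta_u$. The union of
the limit sets of their orbits is invariant and does not contain
$\delta_u$. By Claim A it is a single point. This proves the theorem
for $\tau\le\tau_0$.

\medskip
\emph{Part II: $\tau>\tau_0$.} Statements (a) and (b) above now apply.
If $\eps=0$, then (a) is \eqref{conjT}, and $\mu_*\ne\delta_u$ because
reconstruction is possible when $\tau>1$ (the Kesten--Stigum bound
\cite{KS}).

Let $\eps>0$. Let $\pi_k^-$ be the root posterior given the tree and
the revealed labels at depths less than $k$. Let $\pi_k^+$ be the
posterior when the labels at depth $k$ are given as well. The bounded
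martingale $\pi_k^-$ converges in $L^2$, and
$\E|\pi_k^+-\pi_{k+1}^-|^2\to0$ by (b) and Pinsker's inequality. Let
$\pi_k$ be the posterior when the labels at depth $k$ are instead
observed through $\mu$. Then $(\pi_k^-,\pi_k,\pi_k^+)$ is a martingale,
so
\[
\E|\pi_k-\pi_k^-|^2\le\E|\pi_k^+-\pi_k^-|^2\longrightarrow0 .
\]
Hence the law $T_\eps^k\mu$ of $\pi_k$ converges to the law $\mu_*$ of
$\lim\pi_k^-$, and $\mu_*(r)\ge\eps$. \hfill$\square$

\bigskip
We return to the block model. The \emph{accuracy} of an estimator is the
expected fraction of vertices that it labels correctly. \emph{Belief
propagation of depth $k$} computes, at each vertex, the tree posterior
given the revealed labels within distance $k$, and selects a most likely
label. Its choice is immaterial when that neighbourhood is not a tree.

\head{Corollary 6.} \emph{Let $q\in\{3,4\}$, $d\ge d_0$,
$\lambda\in[-1/(q-1),1]$ and $\eps>0$, and put
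$a_*=\int\max_ap_a\,\mu_*(dp)$. The accuracy of belief propagation of
depth $k$ tends to $a_*$ as $n\to\infty$ and then $k\to\infty$. Every
estimator has accuracy at most $a_*+o(1)$ as $n\to\infty$.}

\head{Proof.} This is the usual reduction to the tree (cf.\
\cite{MNS,GP}). Let $g(p)=\max_ap_a$. By the local coupling, the
accuracy of belief propagation tends to $T_\eps^{k+1}\delta_u(g)$ as
$n\to\infty$. By Theorem 5 this tends to $a_*$.

For the upper bound, fix a vertex $v$ and let $W$ be the set of
vertices at distance less than $k$ from $v$. Give the estimator all
labels outside $W$. With probability tending to one, the neighbourhood
of radius $k$ is a tree with at most $\log n$ vertices, and each label
occurs $n/q+O(n^{2/3})$ times outside $W$. On this event, the posterior
weight of a labelling of $W$ is proportional to its weight in the tree
model multiplied by
\[
\prod\Big(1-\frac{qd}n\,P(\sigma_i,\sigma_j)\Big),
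\]
where the product runs over the non-adjacent pairs $\{i,j\}$ that meet
$W$. The rows of $P$ sum to one, so this product is
$\exp(-d|W|+o(1))$, uniformly in the labelling of $W$. The posterior of
$\sigma_v$ thus differs by $o(1)$ from the tree posterior given the
revealed labels and the labels at depth $k$. Consequently $v$ is
labelled correctly with probability at most
$T_\eps^k\mu^\bullet(g)+o(1)$, uniformly in $v$ and in the estimator.
By Theorem 5 this bound also tends to $a_*$ as $k\to\infty$.
\hfill$\square$

\head{Remark 7.} Neither the condition $q\le4$ nor, for $q=4$, the
condition on the degree can be removed from Theorem 5. By \cite{MSS},
reconstruction on the Poisson tree is possible for some $\lambda$ with
$d\lambda^2<1$ when $q\ge5$ and $d>1$, and also when $q=4$ and
$10\le d\le22$. By \cite[Theorem 2]{GP}, property \eqref{conjT} then
fails for small $\eps>0$. We have not computed $d_0$, and our argument
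does not decide whether a condition on the degree is needed for $q=3$.
Finally, Theorem 5 includes the case $\eps=0$, but Corollary 6 does not.
With no revealed labels an algorithm must first find an estimate that
separates all $q$ communities (see the initialisation hypothesis in
\cite{GP}), and we do not address that step here.

\begin{thebibliography}{99}

\bibitem{ACGP} \textsc{Abbe, E., Cornacchia, E., Gu, Y. \emph{and}
Polyanskiy, Y.} (2021). Stochastic block model entropy and broadcasting
on trees with survey. \emph{Proc. 34th Conference on Learning Theory}.

\bibitem{CS} \textsc{Chin, B. \emph{and} Sly, A.} (2020). Optimal
recovery of block models with $q$ communities. arXiv:2010.10672.

\bibitem{DKMZ} \textsc{Decelle, A., Krzakala, F., Moore, C. \emph{and}
Zdeborov\'a, L.} (2011). Asymptotic analysis of the stochastic block
model for modular networks and its algorithmic applications.
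\emph{Phys. Rev. E} 84 (066106).

\bibitem{DAM} \textsc{Deshpande, Y., Abbe, E. \emph{and} Montanari, A.}
(2017). Asymptotic mutual information for the balanced binary
stochastic block model. \emph{Inf. Inference} 6 (125--170).

\bibitem{GP} \textsc{Gu, Y. \emph{and} Polyanskiy, Y.} (2023).
Uniqueness of BP fixed point for the Potts model and applications to
community detection. \emph{Proc. 36th Conference on Learning Theory}.
arXiv:2303.14688.

\bibitem{GWSV} \textsc{Guo, D., Wu, Y., Shamai, S. \emph{and} Verd\'u,
S.} (2011). Estimation in Gaussian noise: Properties of the minimum
mean-square error. \emph{IEEE Trans. Inform. Theory} 57 (2371--2385).

\bibitem{HLP} \textsc{Hardy, G. H., Littlewood, J. E. \emph{and}
P\'olya, G.} (1952). \emph{Inequalities}. Cambridge University Press.

\bibitem{KS} \textsc{Kesten, H. \emph{and} Stigum, B. P.} (1966).
Additional limit theorems for indecomposable multidimensional
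Galton--Watson processes. \emph{Ann. Math. Statist.} 37 (1463--1481).

\bibitem{LKZ} \textsc{Lesieur, T., Krzakala, F. \emph{and} Zdeborov\'a,
L.} (2017). Constrained low-rank matrix estimation: Phase transitions,
approximate message passing and applications. \emph{J. Stat. Mech.}
(073403).

\bibitem{MNS} \textsc{Mossel, E., Neeman, J. \emph{and} Sly, A.}
(2016). Belief propagation, robust reconstruction and optimal recovery
of block models. \emph{Ann. Appl. Probab.} 26 (2211--2256).

\bibitem{MSS} \textsc{Mossel, E., Sly, A. \emph{and} Sohn, Y.} (2023).
Exact phase transitions for stochastic block models and reconstruction
on trees. \emph{Proc. 55th ACM Symposium on Theory of Computing}.
arXiv:2212.03362.

\bibitem{OA} \textsc{OpenAI} (2026). The exact reconstruction threshold
for the three-state symmetric channel. Preprint,
\texttt{github.com/openai/math}.

\bibitem{Sl} \textsc{Sly, A.} (2011). Reconstruction for the Potts
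model. \emph{Ann. Probab.} 39 (1365--1406).

\bibitem{YWF} \textsc{Yang, K. Y., Wee, T. L. H. \emph{and} Fan, Z.}
(2024). Asymptotic mutual information in quadratic estimation problems
over compact groups. arXiv:2404.10169.

\bibitem{YP} \textsc{Yu, Q. \emph{and} Polyanskiy, Y.} (2024). Ising
model on locally tree-like graphs: Uniqueness of solutions to cavity
equations. \emph{IEEE Trans. Inform. Theory} 70.

\end{thebibliography}

\end{document}
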